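\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[text={6.5in,8.5in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\subseteq}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Fixed points of nonexpansive mappings\\ in geodesic spaces with two metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Browder--G\"ohde theorem and its geodesic versions, the mapping is nonexpansive for the
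same metric that is assumed to be uniformly convex. We prove that two different metrics can play
these roles. If $T$ is a nonexpansive selfmapping of a bounded convex subset of an arbitrary
normed or $W$-hyperbolic space, and $F$ is a Lipschitz mapping from this set to a complete
$UCW$-hyperbolic space, then $T$ has an approximate fixed point sequence whose image under $F$
converges. Consequently, a continuous selfmapping of a closed convex subset of a superreflexive
space has a fixed point as soon as it is nonexpansive, with bounded orbits, for some stronger
norm. For Hilbert space targets we determine exactly which moduli of continuity of $F$ can be
allowed. We obtain fixed point theorems for the operator norm, the supremum norm and the
Thompson metric.\\

\noindent {\em MSC:} Primary: 47H09, 47H10; Secondary: 46B85, 47H20, 53C23.\\

\noindent {\em Keywords:} nonexpansive mappings, firmly nonexpansive mappings, geodesic spaces,
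uniform convexity, two metrics, Hamming graphs, strong operator topology.
\end{abstract}

\section{Introduction}

Let $C$ be a nonempty bounded closed convex subset of a Banach space $X$ and let $T:C\to C$ be
nonexpansive. There is always a sequence $(x_n)$ in $C$ with $\|x_n-Tx_n\|\to0$, but the
existence of a fixed point depends on the space. Browder \cite{Bro65} and G\"ohde \cite{Goh65}
proved it for uniformly convex $X$, and Kirk \cite{Kir65} for reflexive spaces with normal
structure. Alspach \cite{Als81} showed that weak compactness of $C$ is not enough. A recent
preprint of OpenAI \cite{OAI26} settles the case of all reflexive spaces, and weakly compact
convex sets in spaces isomorphic to $c_0$ have since been treated in \cite{c0}.
\par\medskip
The Browder--G\"ohde theorem does not depend on linearity. It holds in complete
$UCW$-hyperbolic spaces \cite{Leu10}, a class of geodesic spaces that contains the uniformly
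convex Banach spaces and the complete CAT(0) spaces. In this class, Ariza-Ruiz, Leu\c stean and
L\'opez-Acedo \cite[Theorem 4.1]{ALL14} showed that for firmly nonexpansive mappings the domain
may even be a finite union of closed convex sets. Their paper also displays a gap between two
levels of the theory. Asymptotic regularity holds in every $W$-hyperbolic space, whereas fixed
points are obtained only when the metric for which $T$ is nonexpansive is uniformly convex.
\par\medskip
Many metrics for which nonexpansiveness arises naturally are far from uniformly convex. The
supremum norm, the operator norm and the Thompson metric are examples. Often, however, they come
with a weaker metric that has good geometry, such as an $L^2$-distance, and for which the mapping
is merely continuous. For strict contractions, Maia's theorem \cite{Mai68} deals with such
situations. It says that if $\rho\le d$ are metrics on $C$, if $(C,\rho)$ is complete, and if $T$
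is $\rho$-continuous and a $d$-contraction, then $T$ has a fixed point. The reason is simply that
the Picard iterates form a Cauchy sequence. For nonexpansive mappings no such sequence is at
hand, and asymptotic centers are of no direct use, since those of $d$ need not exist and those of
$\rho$ need not be invariant.
\par\medskip
{\em We prove that Maia's theorem holds for $d$-nonexpansive mappings with bounded orbits,
provided that $(C,d)$ is $W$-hyperbolic and $(C,\rho)$ is a closed subset of a complete
$UCW$-hyperbolic space. Nothing more is required of $d$, and the convexity structures of the two
metrics need not be related.}
\par\medskip
To our knowledge this is new already when $\rho$ comes from a Hilbert norm and $d$ from another
norm. In \cite{OAI26} it is the norm for which $T$ is nonexpansive that must be reflexive. The
theory of the $\tau$-fixed point property \cite{DGJ98} does involve a second topology $\tau$, but
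it assumes that the domain is $\tau$-sequentially compact and imposes geometric conditions on the
norm. Here neither is assumed, and continuity of $T$ in the weaker metric takes their place.
\par\medskip
Section \ref{sec:def} recalls the spaces and mappings that we use. The main results are stated in
Section \ref{sec:fpt}. They give approximate fixed point sequences that converge under a
prescribed Lipschitz mapping, and they also cover firmly nonexpansive mappings on star-shaped
sets. For Hilbert space targets, a modulus of continuity $\varphi$ can replace the Lipschitz
condition if and only if $\liminf_{t\to0}\varphi(t)/\sqrt t=0$.

In Section \ref{sec:conc} we prove that Lipschitz mappings from infinite Hamming graphs to
$UCW$-hyperbolic spaces concentrate. This phenomenon was discovered by Kalton and Randrianarivony
\cite{KR08} for reflexive asymptotically uniformly smooth Banach spaces. Their argument uses weak
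limits, which we replace by an inequality for five points.

Concentration yields approximate fixed point sequences whose images have small diameter, but it
does not say where these images lie. Section \ref{sec:int} passes from small diameter to
convergence by a transfinite construction and Baire's theorem. Applications to semigroups and to
spaces of functions and operators are given in Section \ref{sec:app}.

\section{Geodesic spaces and nonexpansive mappings - definitions and properties}\label{sec:def}

Throughout, $\N=\{1,2,\ldots\}$. Following Kohlenbach \cite{Koh05}, we call a metric space
$(X,d)$ {\em $W$-hyperbolic} if it is equipped with a mapping $W:X\times X\times[0,1]\to X$ such
that, for all values of the variables,
\begin{align*}
(W1)\quad & d(z,W(x,y,\lambda))\le(1-\lambda)d(z,x)+\lambda d(z,y),\\
(W2)\quad & d(W(x,y,\lambda),W(x,y,\mu))=|\lambda-\mu|\,d(x,y),\\
(W3)\quad & W(x,y,\lambda)=W(y,x,1-\lambda),\\
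(W4)\quad & d(W(x,y,\lambda),W(x',y',\lambda))\le(1-\lambda)d(x,x')+\lambda d(y,y').
\end{align*}
The point $W(x,y,\lambda)$ is then at distance $\lambda d(x,y)$ from $x$ and $(1-\lambda)d(x,y)$
from $y$. Every normed space is an example, with $W(x,y,\lambda)=(1-\lambda)x+\lambda y$.

A set $C\se X$ is {\em star-shaped} with center $o\in C$ if $W(o,x,\lambda)\in C$ for all
$x\in C$ and $\lambda\in[0,1]$. It is {\em convex} if each of its points is a center. All domains
of mappings are assumed to be nonempty.

A $W$-hyperbolic space $(Y,\rho)$ is {\em $UCW$-hyperbolic} \cite{Leu07,Leu10} if there is a
function $\eta:(0,\infty)\times(0,2]\to(0,1]$, nonincreasing in its first variable, such that
\begin{equation}\label{eq:uc}
\rho(x,a)\le r,\quad \rho(y,a)\le r,\quad \rho(x,y)\ge\eps r
\quad\Longrightarrow\quad
\rho\big(W(x,y,\tfrac12),a\big)\le(1-\eta(r,\eps))r .
\end{equation}
Uniformly convex normed spaces and CAT(0) spaces have this property \cite{Leu07}.

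A mapping $T:C\to C$ is {\em nonexpansive} if it is $1$-Lipschitz. For $\lambda\in(0,1)$, it is
{\em $\lambda$-firmly nonexpansive} \cite{Bru73,ALL14} if
\[
d(Tx,Ty)\le d\big(W(x,Tx,\lambda),W(y,Ty,\lambda)\big)\qquad(x,y\in C).
\]
By (W4), this implies that $T$ is nonexpansive. We write $\delta_T(x):=d(x,Tx)$, and call $(x_n)$
an {\em approximate fixed point sequence} if $\delta_T(x_n)\to0$. We shall use the following
result.

\begin{proposition}[{\cite[Corollary 5.3]{ALL14}}]\label{prop:asreg}
Let $C$ be a subset of a $W$-hyperbolic space and let $T:C\to C$ be $\lambda$-firmly nonexpansive
with bounded orbits. Then $\delta_T(T^nx)\to0$ for every $x\in C$.
\end{proposition}

Let $C$ be a subset of a $W$-hyperbolic space. We call the pair $(C,T)$ {\em admissible} if
$T:C\to C$ and one of the following holds:
\begin{enumerate}
\item[(a)] $C$ is convex and $T$ is nonexpansive;
\item[(b)] $C$ is star-shaped and $T$ is $\lambda$-firmly nonexpansive for some
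$\lambda\in(0,1)$.
\end{enumerate}
Completeness is not required.

\begin{lemma}\label{lem:R}
Let $(C,T)$ be admissible, with $C$ bounded, and let $\eps>0$. There are a nonexpansive mapping
$R:C\to C$ and a constant $c>0$ such that, for all $x\in C$,
\[
\delta_T(Rx)\le\min\{\delta_T(x),\eps\}\qquad\text{and}\qquad d(x,Rx)\le c\,\delta_T(x).
\]
\end{lemma}
\begin{proof}
(a) We truncate the usual construction of the resolvent. Choose $\theta\in(0,1)$ and $m\in\N$
with $(1-\theta+\theta^{m+1})\diam C\le\eps$. Given $x$, let $y_0=x$,
$y_{i+1}=W(x,Ty_i,\theta)$ and $Rx=y_{m+1}$. By (W4) and induction, each $y_i$ is a nonexpansive
function of $x$, and $d(y_i,y_{i+1})\le\theta^{i+1}\delta_T(x)$. Thus we can take $c=m+1$, and
\[
d(x,Ty_m)\le\delta_T(x)+d(x,y_m)\le(1+\theta+\dots+\theta^m)\,\delta_T(x).
\]
Moreover,
\[
\delta_T(Rx)\le d(y_{m+1},Ty_m)+d(y_m,y_{m+1})\le(1-\theta)\,d(x,Ty_m)+\theta^{m+1}\delta_T(x).
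\]
The last expression is at most $\delta_T(x)$ by the preceding estimate, and at most $\eps$ by the
choice of $\theta$ and $m$.

(b) Let $X$ be the ambient space. The bounded mappings from $C$ to $X$ form a $W$-hyperbolic
space under the supremum metric and the pointwise operation $W$. On its bounded subset $C^C$, the
mapping $g\mapsto T\circ g$ is $\lambda$-firmly nonexpansive. Proposition \ref{prop:asreg},
applied at the identity of $C$, gives $m\in\N$ with $\sup_{x\in C}\delta_T(T^mx)\le\eps$. Take
$R=T^m$ and $c=m$.
\end{proof}

\section{A fixed point theorem}\label{sec:fpt}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(C,T)$ be an admissible pair in a $W$-hyperbolic space $(X,d)$, and assume that $T$ has
bounded orbits. Let $(Y,\rho)$ be a complete $UCW$-hyperbolic space and let $F:C\to Y$ be
Lipschitz on bounded sets. Then $T$ has a bounded approximate fixed point sequence $(x_n)$ such
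that $(Fx_n)$ converges in $(Y,\rho)$.
\end{theorem}

No relation between $F$ and $T$ is assumed. When $F$ is an inclusion, we obtain the fixed point
theorem announced in the introduction.

\begin{corollary}\label{cor:two}
Let $(C,T)$ be an admissible pair in a $W$-hyperbolic space $(X,d)$. Assume that $C$ is also a
closed subset of a complete $UCW$-hyperbolic space $(Y,\rho)$, that $\rho\le Ld$ on $C$ for some
constant $L$, and that $T$ is $\rho$-continuous. The following are equivalent:
\begin{enumerate}
\item[(i)] The orbits of $T$ are $d$-bounded.
\item[(ii)] $T$ has a fixed point.
\end{enumerate}
\end{corollary}
\begin{proof}
Only (i)$\Rightarrow$(ii) needs an argument. Theorem \ref{thm:main} gives $x_n\in C$ and $y\in Y$
with $d(x_n,Tx_n)\to0$ and $\rho(x_n,y)\to0$. Then $y\in C$ and $\rho(Tx_n,y)\to0$, so $Ty=y$.
\end{proof}

By Enflo's theorem \cite{Enf72}, a Banach space is superreflexive if and only if it has an
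equivalent uniformly convex norm. The linear case of Corollary \ref{cor:two} therefore includes
the next statement.

\begin{corollary}\label{cor:norms}
Let $E$ be a superreflexive Banach space and let $X$ be a normed space that is continuously
included in $E$. Let $C\se X$ be convex, bounded in $X$ and closed in $E$. If $T:C\to C$ is
nonexpansive for the norm of $X$ and continuous for the norm of $E$, then $T$ has a fixed point.
If $T$ is moreover $\lambda$-firmly nonexpansive in $X$, then $C$ need only be star-shaped
instead of convex.
\end{corollary}

For $X=E$, the first assertion is the fixed point property of superreflexive spaces. This case is
contained in \cite{OAI26}, but the present proof is different and uses neither the weak topology
nor minimal invariant sets.

The Lipschitz condition in Theorem \ref{thm:main} cannot be replaced by uniform continuity. For
Hilbert space targets we can say precisely how far it can be relaxed. A {\em modulus} is a
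nondecreasing function $\varphi:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$. A
mapping $F$ {\em has modulus} $\varphi$ if $\rho(Fx,Fy)\le\varphi(d(x,y))$ for all $x,y$.

\begin{theorem}\label{thm:sharp}
For a modulus $\varphi$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\displaystyle\liminf_{t\to0^+}\varphi(t)/\sqrt t=0$.
\item[(ii)] Whenever $(C,T)$ is admissible, $C$ is bounded and $F$ is a mapping with modulus
$\varphi$ from $C$ to a Hilbert space, $T$ has an approximate fixed point sequence whose image
under $F$ converges in norm.
\end{enumerate}
\end{theorem}

In particular, every H\"older exponent greater than $1/2$ is allowed, and the exponent $1/2$ is
not. Both theorems are consequences of an intersection theorem for arbitrary sequences of
nonexpansive mappings, which will be proved in Section \ref{sec:int}.

\begin{theorem}\label{thm:int}
Let $C$ be a bounded star-shaped subset of a $W$-hyperbolic space, let $R_n:C\to C$, $n\in\N$, be
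nonexpansive, and let $F:C\to Y$. Assume that either
\begin{enumerate}
\item[(i)] $Y$ is a complete $UCW$-hyperbolic space and $F$ is Lipschitz, or
\item[(ii)] $Y$ is a Hilbert space and $F$ has a modulus $\varphi$ with
$\liminf_{t\to0^+}\varphi(t)/\sqrt t=0$.
\end{enumerate}
Then
\[
\bigcap_{n\in\N}\ol{F\big(R_1R_2\cdots R_n(C)\big)}\ne\emptyset .
\]
\end{theorem}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}}

We first reduce Theorem \ref{thm:main} to bounded domains. Let $o$ be a center of $C$ and put
\[
C_0=\big\{x\in C\mid \limsup_n d(x,T^no)\le\limsup_n d(o,T^no)\big\}.
\]
This set contains $o$, is bounded and is mapped into itself by $T$. By (W1), it is star-shaped
with center $o$, and it is convex if $C$ is. So we may replace $C$ by $C_0$.

Assume now that $C$ is bounded. Let $R_n$ be given by Lemma \ref{lem:R} with $\eps=1/n$. Since no
$R_j$ increases $\delta_T$, we have $\delta_T\le1/n$ on $R_1\cdots R_n(C)$. By Theorem
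\ref{thm:int}, there are $y\in Y$ and $x_n\in R_1\cdots R_n(C)$ with $\rho(Fx_n,y)\le1/n$. This
proves Theorem \ref{thm:main} and the implication (i)$\Rightarrow$(ii) of Theorem
\ref{thm:sharp}.

Suppose that condition (i) of Theorem \ref{thm:sharp} fails. Then there is $c>0$ with
$\varphi(t)\ge c\sqrt t$ on $[0,2]$. Let
\[
C=\Big\{x\in\ell^1\mid x_i\ge0,\ \sum_ix_i=1\Big\},\qquad Tx=(0,x_1,x_2,\ldots),
\]
and let $F:C\to\ell^2$, $Fx=c\,(\sqrt{x_i})_i$, be a multiple of the Mazur map. The inequality
$(\sqrt s-\sqrt t)^2\le|s-t|$ and the Cauchy--Schwarz inequality give
\[
\frac c2\,\|x-y\|_1\le\|Fx-Fy\|_2\le c\,\|x-y\|_1^{1/2}.
\]
Hence $F$ has modulus $\varphi$, and a sequence converges in $C$ whenever its image under $F$
does. Since $T$ is an isometry without fixed points, (ii) fails.\qed

\section{Concentration on Hamming graphs}\label{sec:conc}

For a cofinite set $I\se\N$, let $[I]^N$ be the set of strictly increasing tuples
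$k=(k_1,\ldots,k_N)$ with entries in $I$. Two tuples are {\em adjacent} if they differ in exactly
one coordinate. Any two tuples can be joined by at most $2N$ steps between adjacent tuples, by
passing through a tuple with larger entries.

Fix a free ultrafilter $\cU$ on $\N$. For a bounded function $g:[I]^N\to\R$ we write
\[
\lim_k g(k):=\lim_{k_1\to\cU}\cdots\lim_{k_N\to\cU}g(k_1,\ldots,k_N).
\]
This limit is unchanged if $I$ is replaced by a smaller cofinite set. For a bounded pseudometric
$p$ on $[I]^N$, put $\sigma(p):=\lim_k\lim_l p(k,l)$.

Given a metric space $(Y,\rho)$, $N\in\N$ and $L>0$, define
\[
\kappa_Y(N,L):=\sup_{I,\,g}\ \lim_k\lim_l\rho(g(k),g(l)).
\]
Here $I$ ranges over the cofinite sets, and $g$ over the mappings $[I]^N\to Y$ that send adjacent
tuples to points at distance at most $L$. The triangle inequality gives $\kappa_Y(N,L)\le NL$,
with equality for $Y=\ell^1$. Uniform convexity improves this by a power of $N$.

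\begin{proposition}\label{prop:conc}
Let $Y$ be a subset of a $UCW$-hyperbolic space, let $b>0$ satisfy $\diam Y\le b$, and put
$\theta=\min\{\eta(b,1/8),1/4\}$. Then
\[
\kappa_Y(2^m,L)\le(2-2\theta)^mL\qquad\text{for all integers }m\ge0\text{ and all }L>0 .
\]
\end{proposition}

In Hilbert spaces we need the precise order of growth. It is a special case of the theorem of
Kalton and Randrianarivony \cite{KR08}, and we recall the short argument.

\begin{proposition}\label{prop:hilb}
If $Y$ is a subset of a Hilbert space, then $\kappa_Y(N,L)\le2L\sqrt N$.
\end{proposition}
\begin{proof}
Let $g$ be as in the definition of $\kappa_Y$. Put $g_N=g$, and let $g_{j-1}(k_1,\ldots,k_{j-1})$
be the weak limit of $g_j(k_1,\ldots,k_j)$ as $k_j\to\cU$. By weak lower semicontinuity of the
norm, changing $k_j$ moves $g_j$ by at most $L$, and hence $\|g_j-g_{j-1}\|\le L$. As
$g_j-g_{j-1}$ tends weakly to zero when $k_j\to\cU$,
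\[
\lim_{k_j\to\cU}\|g_j-g_0\|^2\le\|g_{j-1}-g_0\|^2+L^2 .
\]
Thus $\lim_k\|g(k)-g_0\|\le L\sqrt N$, and the triangle inequality completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:conc}}

We say that a pseudometric $p$ has {\em property} $(P)$ if, for every $r>0$ and all points
$x,y,y',z,z'$, the conditions
\begin{equation}\label{eq:hyp}
p(x,y),\ p(y,z),\ p(x,y'),\ p(y',z')\le r
\qquad\text{and}\qquad
p(x,z),\ p(x,z')>(2-2\theta)r
\end{equation}
imply
\begin{equation}\label{eq:concl}
p(y,y')\le\frac12\,p(z,z')+\frac r4 .
\end{equation}

\begin{lemma}\label{lem:five}
The metric $\rho$ of $Y$ has property $(P)$. This property is preserved by pullbacks and by
pointwise limits along ultrafilters.
\end{lemma}
\begin{proof}
Assume \eqref{eq:hyp} for $\rho$. Then $r<\rho(x,z)\le b$, so $\eta(r,1/8)\ge\theta$. Let
$u=W(x,z,\frac12)$ and $u'=W(x,z',\frac12)$. Both $y$ and $u$ lie within distance $r$ of $x$ and
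of $z$. If $\rho(y,u)\ge r/8$, then by \eqref{eq:uc} the point $W(y,u,\frac12)$ lies within
distance $(1-\theta)r$ of $x$ and of $z$, contrary to \eqref{eq:hyp}. So $\rho(y,u)<r/8$, and
likewise $\rho(y',u')<r/8$. Since $\rho(u,u')\le\frac12\rho(z,z')$ by (W4), we get
\eqref{eq:concl}.

The assertion about pullbacks is clear. Suppose that $p$ is the limit along an ultrafilter of
pseudometrics $p_i$ with property $(P)$, and that \eqref{eq:hyp} holds for $p$. If $r'>r$ is
close enough to $r$, then \eqref{eq:hyp} holds for $p_i$ and $r'$, for all $i$ in a member of the
ultrafilter. Pass to the limit in \eqref{eq:concl}, and then let $r'$ decrease to $r$.
\end{proof}

Put $b_m=(2-2\theta)^mL$. By the lemma, it is enough to prove the following claim: {\em if $p$ is
a pseudometric on $[I]^{2^m}$ with property $(P)$, and $p\le L$ on adjacent pairs, then
$\sigma(p)\le b_m$.}

For $m=0$, any two distinct tuples are adjacent and the claim holds. Assume it for $m$, let
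$N=2^m$, and let $p$ be such a pseudometric on $[I]^{2N}$. Write the elements of $[I]^{2N}$ as
concatenations $uv$ of two $N$-tuples, and set
\[
s=\lim_u\lim_v\lim_{v'}p(uv,uv'),\qquad t=\lim_u\lim_{u'}\lim_v p(uv,u'v).
\]
For fixed $u$, the induction hypothesis applies to $(v,v')\mapsto p(uv,uv')$, defined on the
tuples with entries larger than those of $u$. Hence $s\le b_m$. By Lemma \ref{lem:five}, it also
applies to $(u,u')\mapsto\lim_vp(uv,u'v)$, so $t\le b_m$.

Now take five $N$-tuples $u,v,u',v',v''$, each lying entirely after the preceding one, and
consider
\[
x=uv,\qquad y=uv',\qquad y'=uv'',\qquad z=u'v',\qquad z'=u'v''.
\]
Apply $\lim_u\lim_v\lim_{u'}\lim_{v'}\lim_{v''}$ to their mutual distances. We obtain a
pseudometric $\bar p$ with property $(P)$ on the five symbols $x,y,y',z,z'$. Omitting in each
limit the variables that do not occur, we find
\begin{gather*}
\bar p(x,y)=\bar p(x,y')=\bar p(y,y')=\bar p(z,z')=s,\\
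\bar p(y,z)=\bar p(y',z')=t,\qquad \bar p(x,z)=\bar p(x,z')=\sigma(p).
\end{gather*}
Suppose that $\sigma(p)>b_{m+1}$, and choose $r>b_m$ with $\sigma(p)>(2-2\theta)r$. Property
$(P)$ gives $s\le s/2+r/4$, that is, $s\le r/2$. Since $\theta\le1/4$,
\[
\sigma(p)\le s+t\le\frac32\,r\le(2-2\theta)r,
\]
a contradiction.\qed

\section{The intersection theorem}\label{sec:int}

A {\em word} over a set $A$ is a function $w:[0,1)\to A$ that is constant on each piece of some
finite partition of $[0,1)$ into intervals $[s,t)$ with rational endpoints. The values of $w$ are
its {\em letters}. The distance between two words is
\[
h(w,w'):=\big|\{t\in[0,1)\mid w(t)\ne w'(t)\}\big|,
\]
where $|\cdot|$ denotes Lebesgue measure. Let $\cS$ be the countable set of words over $\N$, and
let $\cS_n$ consist of those whose letters are all at least $n$.

We deduce Theorem \ref{thm:int} from two propositions. The first encodes compositions of the
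mappings $R_n$ by words. Nested compositions of resolvents and convex combinations, with
Lipschitz estimates in the weights, are also used in \cite{OAI26}, in a different way.

\begin{proposition}\label{prop:words}
Let $C$ be a star-shaped subset of a $W$-hyperbolic space with $\diam C\le b$, and let
$R_n:C\to C$, $n\in\N$, be nonexpansive. There is a $6b$-Lipschitz mapping $\Phi:\cS\to C$ such
that $\Phi(\cS_n)\se R_1\cdots R_n(C)$ for all $n$.
\end{proposition}

\begin{proposition}\label{prop:limit}
Let $G$ be a mapping with modulus $\psi$ from $\cS$ to a complete metric space, and let
$Y=\ol{G(\cS)}$. If
\begin{equation}\label{eq:kappa}
\liminf_{N\to\infty}\kappa_Y\big(N,5\psi(1/N)\big)=0,
\end{equation}
then $\displaystyle\bigcap_{n\in\N}\ol{G(\cS_n)}\ne\emptyset$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Take $b>0$ with $\diam C\le b$, and let $G=F\circ\Phi$. It suffices to verify \eqref{eq:kappa}
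for the closure $Y_0$ of the range of $G$.

In case (i), $Y_0$ is bounded and we can take $\psi(t)=Lt$ for some $L>0$. For $N=2^m$,
Proposition \ref{prop:conc} gives $\kappa_{Y_0}(N,5L/N)\le5L(1-\theta)^m$, which tends to zero.

In case (ii), take $\psi(t)=\varphi(6bt)$. Choose $t_j\in(0,6b]$ with $t_j\to0$ and
$\varphi(t_j)/\sqrt{t_j}\to0$, and put $N_j=\lceil6b/t_j\rceil$. By Proposition \ref{prop:hilb},
\[
\kappa_{Y_0}\big(N_j,5\psi(1/N_j)\big)\le10\sqrt{N_j}\,\varphi(t_j)
\le10\sqrt{12b}\;\frac{\varphi(t_j)}{\sqrt{t_j}}\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:words}}

Let $o$ be a center of $C$. For $w\in\cS$ and $n\in\N$, put
\[
q_n=|\{w\ge n\}|,\qquad \mu_n=|\{w=n\}|=q_n-q_{n+1}.
\]
Let $a_n=q_{n+1}/q_n$ if $q_n>0$, and $a_n=0$ otherwise. Then $q_1=1$, $a_n\in[0,1]$ and
$a_nq_n=q_{n+1}$ for all $n$. Choose $m\ge\max w$ and define, by downward recursion,
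\[
x_{m+1}=o,\qquad x_n=R_n\big(W(o,x_{n+1},a_n^2)\big)\quad(n=m,\ldots,1).
\]
Set $\Phi(w)=x_1$. This does not depend on $m$, because $a_n=0$, and thus $x_n=R_no$, for
$n=\max w$. If $w\in\cS_n$, then $a_1=\dots=a_{n-1}=1$, so
\[
\Phi(w)=R_1\cdots R_{n-1}x_n\in R_1\cdots R_n(C).
\]

Let $w'$ be another word. We mark its data with primes and use the same $m$ for both words. By
(W4) and (W2),
\begin{align*}
d(x_n,x_n')&\le\min\{a_n,a_n'\}^2\,d(x_{n+1},x_{n+1}')+b\,\big|a_n^2-(a_n')^2\big|\\
&\le a_na_n'\,d(x_{n+1},x_{n+1}')+2b\,|a_n-a_n'|.
\end{align*}
Multiplying by $q_nq_n'$, we get
\[
q_nq_n'\,d(x_n,x_n')\le q_{n+1}q_{n+1}'\,d(x_{n+1},x_{n+1}')+2b\,|q_{n+1}q_n'-q_nq_{n+1}'| .
\]
Now $q_{n+1}q_n'-q_nq_{n+1}'=q_n(\mu_n'-\mu_n)+\mu_n(q_n-q_n')$. Furthermore,
$\sum_n|\mu_n-\mu_n'|\le2h(w,w')$, $|q_n-q_n'|\le h(w,w')$ and $\sum_n\mu_n=1$. Summation over
$n=1,\ldots,m$ yields
\[
d(\Phi(w),\Phi(w'))\le6b\,h(w,w').
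\]
This completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:limit}}

The space $(Y,\rho)$ is bounded, separable and complete. Let $\cK$ be the set of functions
$f:Y\to[0,\diam Y]$ satisfying Kat\v etov's inequalities
\begin{equation}\label{eq:kat}
|f(y)-f(y')|\le\rho(y,y')\le f(y)+f(y')\qquad(y,y'\in Y).
\end{equation}
With the topology of pointwise convergence, $\cK$ is compact. It is metrizable because its
elements are $1$-Lipschitz and $Y$ is separable. It contains the functions $\rho(\cdot,y)$ and
their limits, which are the analogues of the types of Krivine and Maurey \cite{KM81}.

We shall attach an element of $\cK$ to every word over an uncountable alphabet, in which a letter
of positive level stands for an interval cut into many pieces that carry letters of lower level.
Concentration will show that many of these functions have small infimum. The levels will provide
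a compact set in which such functions are dense.

Put $\eps_1=1$. Using \eqref{eq:kappa}, choose recursively $N_j\in\N$ and $\eps_{j+1}>0$ so that
\begin{equation}\label{eq:eps}
\kappa_Y\big(N_j,5\psi(1/N_j)\big)\le\frac{\eps_j}2,\qquad
\eps_{j+1}=\min\Big\{\frac{\eps_j}4,\ \psi(1/N_j)\Big\}.
\end{equation}

From now on, words are taken over the alphabet $\N\times\omega_1$, where $\omega_1$ is the set of
countable ordinals. The letter $(j,\alpha)$ has {\em index} $j$ and {\em level} $\alpha$. We
identify $(j,0)$ with $j$, so that $\cS$ is the set of words with letters of level $0$ only.
Letters are ordered first by index, and then by level.

For each $\alpha>0$, fix a sequence of ordinals $\alpha[n]<\alpha$, $n\in\N$, such that
\begin{equation}\label{eq:cof}
\text{for every }\beta<\alpha,\qquad \alpha[n]\ge\beta\ \text{ for all large }n .
\end{equation}
If $\alpha$ is a successor, this sequence can be taken to be constant. Let $a=(j,\alpha)$ be a
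letter of positive level, let $k\in[\N]^{N_j}$, and let $w$ be a word. Define a new word by
\[
w[a,k](t)=
\begin{cases}
(k_i,\alpha[k_i]) & \text{if }w(t)=a\text{ and }\dfrac{i-1}{N_j}\le t<\dfrac i{N_j},\\[2mm]
w(t) & \text{if }w(t)\ne a .
\end{cases}
\]
For all words $w,w'$ and all adjacent $k,k'\in[\N]^{N_j}$, we have
\begin{equation}\label{eq:subst}
h\big(w[a,k],w'[a,k]\big)\le h(w,w')\qquad\text{and}\qquad
h\big(w[a,k],w[a,k']\big)\le\frac1{N_j}.
\end{equation}

The {\em rank} of a finite set of letters is the natural (Hessenberg) sum of the ordinals
$\omega^\alpha$, with one summand for each letter $(j,\alpha)$ of the set. It decreases strictly
when a letter is replaced by finitely many letters of lower level. The rank of a word is the rank
of its set of letters. We can therefore define $f_w\in\cK$ by recursion on the rank of $w$. If
$w\in\cS$, let $f_w=\rho(\cdot,G(w))$. Otherwise, let $a$ be the least letter of positive level
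in $w$, and put
\begin{equation}\label{eq:rec}
f_w(y)=\lim_kf_{w[a,k]}(y)\qquad(y\in Y).
\end{equation}

\begin{lemma}\label{lem:lip}
\begin{enumerate}
\item[(i)] For all words $w,w'$, we have $\sup_Y|f_w-f_{w'}|\le\psi(h(w,w'))$.
\item[(ii)] If all letters of $w$ have index at least $n$, then $f_w\ge\dist(\cdot,G(\cS_n))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We use induction on the rank of the set $E$ of letters that occur in $w$ or in $w'$. If all
of them have level $0$, the estimate is the hypothesis on $G$. Otherwise, let $a$ be the least
letter of positive level in $E$. Then \eqref{eq:rec} holds with this $a$ for both words: it is
the definition for a word in which $a$ occurs, and a word without $a$ is unchanged by the
substitution. The letters of $w[a,k]$ and $w'[a,k]$ together form a set of smaller rank than $E$.
Apply the induction hypothesis and \eqref{eq:subst}, and pass to the limit.

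(ii) This is clear for $w\in\cS$. The general case follows by induction on the rank, since in
\eqref{eq:rec} we may restrict ourselves to tuples with $k_1\ge n$.
\end{proof}

Call a word {\em simple} if its distinct letters of positive level have distinct indices.

\begin{lemma}\label{lem:small}
If $w$ is simple and all its letters of positive level have index at least $n$, then
$\inf_Yf_w\le\eps_n$.
\end{lemma}
\begin{proof}
We argue by induction on the rank of $w$, for all $n$ at once. If $w\in\cS$, the infimum is zero.
Otherwise, let $a=(j,\alpha)$ be the least letter of positive level in $w$, so that $j\ge n$. Let
$I$ be the set of integers that exceed all indices occurring in $w$.

For $k\in[I]^{N_j}$, the word $w[a,k]$ is simple, and its letters of positive level have index at
least $j+1$. By the induction hypothesis, there is $g(k)\in Y$ with
\[
f_{w[a,k]}(g(k))\le2\eps_{j+1}.
\]
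If $k$ and $k'$ are adjacent, then \eqref{eq:kat}, Lemma \ref{lem:lip}(i), \eqref{eq:subst} and
\eqref{eq:eps} give
\[
\rho(g(k),g(k'))\le f_{w[a,k]}(g(k))+f_{w[a,k]}(g(k'))
\le4\eps_{j+1}+\psi(1/N_j)\le5\psi(1/N_j).
\]
By the choice of $N_j$, it follows that $\lim_k\lim_l\rho(g(k),g(l))\le\eps_j/2$. On the other
hand, for every $k\in[I]^{N_j}$,
\[
\inf_Yf_w\le f_w(g(k))=\lim_lf_{w[a,l]}(g(k))\le\lim_l\rho(g(k),g(l))+2\eps_{j+1}.
\]
Taking the limit in $k$, we obtain $\inf_Yf_w\le\eps_j/2+2\eps_{j+1}\le\eps_j\le\eps_n$.
\end{proof}

For $\beta<\omega_1$ and $n\in\N$, define the following subsets of $\cK$:
\begin{align*}
K_\beta&=\ol{\{f_w\mid\text{all letters of }w\text{ have level}\ge\beta\}},\\
D_{\beta,n}&=\{f_w\mid w\text{ is simple and all its letters have level}\ge\beta
\text{ and index}\ge n\}.
\end{align*}
The sets $K_\beta$ are nonempty, compact and nonincreasing in $\beta$, and
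$D_{\beta,n}\se K_\beta$.

\begin{lemma}\label{lem:dense}
For all $\beta<\omega_1$ and $n\in\N$, we have $K_{\beta+1}\se\ol{D_{\beta,n}}$.
\end{lemma}
\begin{proof}
Let $w$ have letters $a_1<\dots<a_r$, all of level greater than $\beta$. Consider the words
\[
w_0=w,\qquad w_i=w_{i-1}[a_i,k^i]\quad(i=1,\ldots,r),
\]
where the entries of the tuple $k^i$ exceed $n$ and all indices occurring in $w_{i-1}$, and are
so large that the new letters have level at least $\beta$. By \eqref{eq:cof}, these conditions
only restrict the entries of $k^i$ to a cofinite set, which depends on the earlier tuples.

Each new letter has a larger index than all the original letters that are still present. So $a_i$
is the least letter of positive level in $w_{i-1}$, and \eqref{eq:rec} gives
\[
f_w=\lim_{k^1}\cdots\lim_{k^r}f_{w_r}
\]
pointwise. All letters of $w_r$ are new, and they have distinct indices. Thus
$f_{w_r}\in D_{\beta,n}$, and $f_w\in\ol{D_{\beta,n}}$.
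\end{proof}

We can now finish the proof. There is $\beta<\omega_1$ with $K_\beta=K_{\beta+1}$. Indeed, fix a
countable base of $\cK$. If there were no such $\beta$, we could choose for each $\beta$ a basic
open set that meets $K_\beta$ and misses $K_{\beta+1}$, and these uncountably many sets would be
distinct.

Let $K=K_\beta=K_{\beta+1}$. For every $n$, the set
\[
O_n=\{f\in K\mid\inf_Yf<2\eps_n\}
\]
is open in $K$. It contains $D_{\beta,n}$ by Lemma \ref{lem:small}, so it is dense in $K$ by
Lemma \ref{lem:dense}. Since $\eps_n\to0$, Baire's theorem gives $f\in K$ with $\inf_Yf=0$. By
\eqref{eq:kat}, a minimizing sequence for $f$ is Cauchy, and its limit $y$ satisfies $f(y)=0$.

Finally, $f\in K_{\beta+1}\se K_1\se\ol{D_{0,n}}$ for every $n$. Lemma \ref{lem:lip}(ii) now
gives
\[
\dist(y,G(\cS_n))\le f(y)=0\qquad\text{for all }n\in\N,
\]
as required.\qed

\section{Applications}\label{sec:app}

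\subsection{Stationary points of semigroups}

Since the mappings $R_n$ in Theorem \ref{thm:int} are arbitrary, the theorem also applies to
semigroups. The trajectories need only be continuous in the weaker metric. This matters for
semigroups on $L^\infty$, whose trajectories are often not norm continuous.

\begin{corollary}\label{cor:semigroup}
Let $C$ be a bounded convex subset of a $W$-hyperbolic space $(X,d)$ and a closed subset of a
complete $UCW$-hyperbolic space $(Y,\rho)$, with $\rho\le Ld$ on $C$. Let $(S_t)_{t\ge0}$ be a
semigroup of $d$-nonexpansive selfmappings of $C$ such that $S_tx$ is separately $\rho$-continuous
in $t$ and in $x$. Then the mappings $S_t$ have a common fixed point.
\end{corollary}
\begin{proof}
Put $\delta_n(x)=d(x,S_{2^{-n}}x)$. For $j\le n$ we have $\delta_j\le2^n\delta_n$. Using Lemma
\ref{lem:R}, choose recursively nonexpansive mappings $R_n:C\to C$ and constants $c_n>0$ with
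\[
\delta_n(R_nx)\le\frac{4^{-n}}{1+c_1+\dots+c_{n-1}},\qquad d(x,R_nx)\le c_n\delta_n(x)
\qquad(x\in C).
\]
If $z\in R_n(C)$, then $\delta_j(z)\le2^{-n}$ for $j\le n$, and
\[
d(R_1\cdots R_{n-1}z,z)\le\sum_{j<n}d(R_jz,z)\le\sum_{j<n}c_j\delta_j(z)\le2^{-n}.
\]
By Theorem \ref{thm:int}, there are $y\in C$ and $z_n\in R_n(C)$ with
$\rho(R_1\cdots R_{n-1}z_n,y)\to0$. Hence $\rho(z_n,y)\to0$, and $S_{2^{-j}}y=y$ for all $j$. So
$S_ty=y$ for all positive dyadic rationals $t$, and by continuity for all $t\ge0$.
\end{proof}

\subsection{The supremum norm and the operator norm}

Sine \cite{Sin79} and Soardi \cite{Soa79} proved that nonexpansive selfmappings of order
intervals in real $L^\infty$ have fixed points. Under a continuity assumption, we can allow
general convex constraints and vector values.

\begin{corollary}
Let $\mu$ be a finite measure and $H$ a Hilbert space. Let $C\se L^\infty(\mu;H)$ be bounded,
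convex and closed under convergence in measure. If $T:C\to C$ is nonexpansive for the supremum
norm and continuous for convergence in measure, then $T$ has a fixed point.
\end{corollary}
\begin{proof}
On bounded subsets of $L^\infty(\mu;H)$, convergence in measure is equivalent to convergence in
$L^2(\mu;H)$, and closed balls of $L^\infty(\mu;H)$ are closed in $L^2(\mu;H)$. Apply Corollary
\ref{cor:norms} with $E=L^2(\mu;H)$.
\end{proof}

For the rest of the section, $H$ is a separable Hilbert space with orthonormal basis $(e_i)$, and
$B(H)$ is the algebra of bounded operators on $H$. The linear mapping
\begin{equation}\label{eq:F}
F:B(H)\to\ell^2(H),\qquad FA=(2^{-i}Ae_i)_i,
\end{equation}
has norm at most $1$. A bounded sequence $(A_n)$ converges in the strong operator topology if and
only if $(FA_n)$ converges in norm. Below, the word {\em strongly} refers to this topology.

\begin{corollary}\label{cor:BH}
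Let $C\se B(H)$ be convex and strongly closed. Let $T:C\to C$ be nonexpansive for the operator
norm and strongly continuous on bounded sets. Then $T$ has a fixed point if and only if its
orbits are bounded.
\end{corollary}
\begin{proof}
If the orbits are bounded, Theorem \ref{thm:main} applied to \eqref{eq:F} gives a bounded
sequence $(A_n)$ in $C$ that converges strongly to some $A\in C$ and satisfies
$\|A_n-TA_n\|\to0$. Then $(TA_n)$ converges strongly both to $A$ and to $TA$. The converse is
clear.
\end{proof}

The Schauder--Tychonoff theorem does not give this result. Bounded sets need not be strongly
relatively compact, and $T$ need not be continuous for the weak operator topology. Nor can strong
continuity be omitted. Indeed, $B(\ell^2)$ contains $\ell^\infty$, and hence $L^1[0,1]$,
isometrically. The image of Alspach's set \cite{Als81} is weakly compact, so it is strongly
closed, and it carries an isometry without fixed points.

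\subsection{The Thompson metric}

Let $P$ be the cone of positive invertible operators on $H$. Its Thompson metric is
\[
d(A,B)=\inf\{r\ge0\mid e^{-r}A\le B\le e^rA\}.
\]
The weighted geometric means
$W(A,B,\lambda)=A^{1/2}(A^{-1/2}BA^{-1/2})^\lambda A^{1/2}$ form geodesics for $d$, and the
distance between two such geodesics is a convex function of $\lambda$ \cite{CPR94}. Thus
$(P,d,W)$ is a $W$-hyperbolic space. It is not uniformly convex when $\dim H\ge2$.

\begin{corollary}
Let $T:P\to P$ be nonexpansive for the Thompson metric and strongly continuous on $d$-bounded
sets. Then $T$ has a fixed point if and only if its orbits are $d$-bounded.
\end{corollary}
\begin{proof}
The closed $d$-ball of radius $r$ about the identity is the strongly closed set
$\{A\mid e^{-r}\le A\le e^r\}$. On this ball,
\[
\|A-B\|\le e^r\big(e^{d(A,B)}-1\big)\le e^{3r}d(A,B).
\]
So the mapping \eqref{eq:F} is Lipschitz on $d$-bounded sets. If the orbits are $d$-bounded,
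Theorem \ref{thm:main} gives a strongly convergent approximate fixed point sequence $(A_n)$, with
all $A_n$ and $TA_n$ in one such ball. Its limit $A$ belongs to $P$, and $\|A_n-TA_n\|\to0$. As in
Corollary \ref{cor:BH}, $TA=A$. The converse is clear.
\end{proof}

Both hypotheses on $T$ hold for every mapping built from the identity and constant mappings by
finitely many sums, inversions, weighted geometric means and congruences $A\mapsto V^*AV$ with
$V$ invertible. Such a mapping need be neither order preserving nor a strict contraction.

\begin{remark}
Our proof is not constructive. It gives no rate, and it makes no claim about the convergence of
Picard iterates. We also do not know whether Corollary \ref{cor:norms} remains true for all
reflexive spaces $E$, or whether Corollary \ref{cor:two} holds for firmly nonexpansive mappings
on finite unions of convex sets, as it does in \cite[Theorem 4.1]{ALL14} when there is only one
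metric.
\end{remark}

\end{document}
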